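\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks[2]
\title{The Coulomb and logarithmic energies\\of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a convex planar polygon with at most $n$ sides. We consider
the integrals of $|z-z'|^{-1}$ and of $-\log|z-z'|$ over $P\times P$.
For every $n\ge3$ we prove that the regular $n$-gon is the only maximizer
of either energy at prescribed area. The first energy is the second chord
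power integral, and the result for it confirms a conjecture of Heinrich.
The proof cuts the whole plane into at most $2n$ unbounded convex cells
and compares each cell with a right triangle in a Neumann sector. This
comparison holds for every screened kernel, and hence for every Riesz
kernel. For the two kernels above we compute the energy of the triangle
exactly and show that it lies below its tangent at the regular angle.
\end{abstract}

\section{Introduction}\label{sec:intro}
For a bounded planar domain $P$, define its Coulomb and logarithmic
energies by
\[
 I(P)=\int_P\int_P\frac{dz\,dz'}{|z-z'|},\qquad
 L(P)=\int_P\int_P\log\frac1{|z-z'|}\,dz\,dz' .
\]
A dilation by $s>0$ multiplies $I$ by $s^3$ and subtracts $\log s$ from
$L/|P|^2$. A comparison at equal area is therefore independent of the
common area. For convex $P$, the number $I(P)$ is also the integral of the
squared chord length over all lines. We denote a regular $n$-gon by $R_n$.

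The disk maximizes $I$ at prescribed area, by the work of Blaschke
\cite{Bl} and Carleman \cite{Ca}. Riesz's rearrangement inequality extends
this to all radially decreasing kernels. Heinrich \cite{He} studied $I$
for convex quadrangles and conjectured that $R_n$ is extremal among convex
$n$-gons. Bonacini, Cristoferi and Topaloglu \cite{BCT} proved that the
equilateral triangle and the square are the unique maximizers among
triangles and quadrilaterals of given area, for a class of strictly
decreasing kernels containing $|z|^{-\gamma}$, $0<\gamma<2$. They
conjectured the analogous statement for every $n$. Their tool is Steiner
symmetrization, which can increase the number of sides when $n\ge5$.
Bogosel, Bucur and Fragal\`a \cite{BBF1} then showed that the choice of
kernel matters: for even $n\ge6$ there are nonincreasing kernels for which
$R_n$ is not a maximizer. We know of no earlier result for $I$ or $L$
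that covers all convex pentagons.

\begin{theorem}\label{thm:main}
Let $n\ge3$. If $P$ is a convex polygon with at most $n$ sides and
$|P|=|R_n|$, then
\[
 I(P)\le I(R_n),\qquad L(P)\le L(R_n).
\]
In either inequality, equality holds only if $P$ is congruent to $R_n$.
\end{theorem}

In particular $I(R_n)$ and $L(R_n)$ increase strictly with $n$ at fixed
area. We deduce the theorem from an estimate for screened energies. For
$m>0$, an open set $\Omega$ and a bounded set $K\subset\Omega$, put
\begin{equation}\label{eq:Y}
 Y_m(\Omega,K)=\sup_{u\in H^1(\Omega)}
 \left\{2\int_Ku-\int_\Omega\bigl(|\nabla u|^2+m^2u^2\bigr)\right\}.
\end{equation}
We call the maximizer the \emph{potential} of $K$ in $\Omega$. It solves
$-\Delta u+m^2u=\mathbf1_K$ with the Neumann condition. With $K_0$ the
Macdonald function,
\begin{equation}\label{eq:plane}
 2\pi Y_m(\R^2,P)=\int_P\int_PK_0(m|z-z'|)\,dz\,dz' .
\end{equation}
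For $0<\alpha<\pi/2$ let $S_\alpha$ be a sector of opening $\alpha$. Let
$T_\alpha$ be the right triangle of area $\alpha/2$ cut from it by a line
perpendicular to one of its sides, and set
$y_m(\alpha)=Y_m(S_\alpha,T_\alpha)$.

\begin{theorem}[Reduction to right triangles]\label{thm:reduction}
Let $P$ be a convex polygon of area $\pi$ with at most $n$ sides. There
are $N\le2n$ angles $\alpha_k\in(0,\pi/2)$ with sum $2\pi$ such that
\[
 Y_m(\R^2,P)\le\sum_{k=1}^Ny_m(\alpha_k)\qquad\text{for every }m>0 .
\]
If all these angles equal $\pi/n$, then $P$ is a regular $n$-gon.
Moreover $Y_m(\R^2,R_n)=2n\,y_m(\pi/n)$.
\end{theorem}

Each kernel $|z|^{-\gamma}$, $0<\gamma<2$, is a positive multiple of
$\int_0^\infty m^{\gamma-1}K_0(m|z|)\,dm$. For convex polygons,
Theorem~\ref{thm:reduction} thus reduces the conjecture of \cite{BCT} to an
inequality in one angle. We prove that inequality for $\gamma=1$ and in
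the logarithmic limit. The other exponents and nonconvex polygons are not
settled here.

Our plan resembles that of Wang's proof of the polygonal
Szeg\H{o}--Weinberger inequality \cite{W2}; that inequality was also proved
by Luo and Xie \cite{LX}. Wang splits a variational problem into sectors
and measures each sector against the disk. He then subtracts the tangent
at the regular opening, so that the linear terms cancel in the sum. The
idea of making areas proportional to angles is due to Solynin and
Zalgaller \cite{SZ}. The weighted side cells and the splitting argument of
Section~\ref{sec:partition} are those of Bogosel, Bucur and Fragal\`a
\cite{BBF2,BBF3}, which we continue to the exterior of the polygon. Cell
comparisons and angular convexity for Dirichlet problems appear in
\cite{GHL,BBF3,W1,Li}. In those problems the test functions vanish on the
sides of the polygon. Here a side only bounds the source, the potential
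fills the plane, and the side is not a level line. The new ingredients are
the comparison of Section~\ref{sec:cell}, which allows for this, and the
exact profiles of Part~\ref{part:profiles}.

\subsection*{Structure of the proof}
Section~\ref{sec:partition} constructs the cells. Section~\ref{sec:cell}
replaces a cell by a right triangle in three steps and proves
Theorem~\ref{thm:reduction}. Section~\ref{sec:log} treats the logarithmic
kernel, for which the deficit from the disk is convex at every angle.
Sections~\ref{sec:formula}--\ref{sec:support} treat the Coulomb kernel.
There we prove convexity up to $\pi/4$ and reach wider angles by
monotonicity. Section~\ref{sec:sum} adds the sector estimates.
Appendix~\ref{app} collects the numerical margins.

\paragraph{Angles and scales.}
Polygons have area $\pi$ unless another scale is stated. We use polar
coordinates $(r,\varphi)$ with $\varphi$ measured from the $y$-axis towards
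the $x$-axis. Thus $S_\alpha=\{0<\varphi<\alpha\}$ and
$T_\alpha=S_\alpha\cap\{y<h\}$. The height $h$ and the hypotenuse $R$ of
$T_\alpha$ satisfy
\[
 h^2=\alpha\cot\alpha,\qquad R^2\sin\alpha\cos\alpha=\alpha .
\]
The Neumann angular orders on $S_\alpha$ are $\nu_j=|j|\pi/\alpha$. All
terminating decimals are exact rationals.

\part{Reduction to right triangles}
\section{A partition of the plane into proportional cells}
\label{sec:partition}
A \emph{cell} of opening $\theta>0$ is a pair $(Q,K)$ with the following
properties in suitable Cartesian coordinates. The set $Q$ is an
intersection of finitely many open half-planes. Its recession cone is a
sector of opening $\theta$ whose nonzero vectors have $y>0$. Finally,
\[
 K=Q\cap\{y<h\},\qquad |K|=\theta/2
\]
for some $h$. The set $K$ is bounded, and we call $Q\cap\{y=h\}$ its base.
A cell is \emph{one-sided} if, possibly after a reflection, its cone lies
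in $\{x\ge0\}$. Its opening is then less than $\pi/2$.

If $\Omega$ is divided into open pieces $\Omega_i$ up to a null set,
restricting the test functions in \eqref{eq:Y} gives
\begin{equation}\label{eq:cut}
 Y_m(\Omega,K)\le\sum_iY_m(\Omega_i,K\cap\Omega_i).
\end{equation}

\begin{lemma}\label{lem:partition}
Let $P=\bigcap_i\{\ell_i<0\}$ be a convex polygon of area $\pi$, where
$\ell_i$ is the signed distance from the line of side $i$, with outer unit
normal $n_i=\nabla\ell_i$. There are real numbers $t_i$ for which the sets
\[
 Q_i=\{e^{t_i}\ell_i>e^{t_j}\ell_j\text{ for all }j\ne i\}
\]
give cells $(Q_i,Q_i\cap P)$, with $n_i$ as $y$-direction. Their openings
have sum $2\pi$.
\end{lemma}
\begin{proof}
For any $t$, the sets $Q_i$ divide the plane up to a null set, and
$K_i=Q_i\cap P$ equals $Q_i\cap\{\ell_i<0\}$. It has positive area, since
it contains the points of $P$ near the midpoint of side $i$. The recession
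cone of $Q_i$ consists of the vectors $\omega$ for which $i$ maximizes
$e^{t_j}n_j\cdot\omega$. This maximum is positive for $\omega\ne0$. Let
$\theta_i\ge0$ be the opening of the cone, and put
\[
 \Phi(t)=\int_{|\omega|=1}\max_{i:\,n_i\cdot\omega>0}
       \bigl(t_i+\log(n_i\cdot\omega)\bigr)\,d\omega
   -2\int_P\min_i\bigl(t_i+\log|\ell_i|\bigr)\,dz .
\]
Ties occur on null sets, so $\partial\Phi/\partial t_i=\theta_i-2|K_i|$.
Adding one constant to every $t_i$ leaves $\Phi$ unchanged. If
$\min_it_i=0$, the first integral is at least $\pi\max_it_i-C$ and the
second is at most $C$. Hence $\Phi$ has a minimum, and there
$\theta_i=2|K_i|>0$ for every $i$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $d$ be a direction in the interior of the cone of a cell. Some line
parallel to $d$ divides the cell into two cells. Their cones are the two
parts into which $d$ divides the original cone.
\end{lemma}
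\begin{proof}
Every line parallel to $d$ produces two pieces with these cones. As the
line moves across $K$, the area of $K$ on one side passes continuously
from $0$ to $|K|$. Stop when it equals half the opening on that side.
\end{proof}

\section{Comparison of a one-sided cell with a right triangle}
\label{sec:cell}
\begin{proposition}\label{prop:cell}
A one-sided cell of opening $\theta$ satisfies $Y_m(Q,K)\le y_m(\theta)$
for every $m>0$.
\end{proposition}

\subsection{Monotonicity of the potential}
On a cell, the potential is nonnegative and tends to zero at infinity.
The corners are convex and the source is bounded, so it belongs to
$H^2(Q)\cap C^1(\overline Q)$ by the local regularity theory in
\cite[Chapter~4]{Gr}. The next lemma is related to the monotonicity
theorem of Atar and Burdzy \cite{AB}. Its proof follows Rohleder's use of
tangential vector fields \cite{Ro}.

\begin{lemma}\label{lem:monotone}
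Suppose each side of $Q$ is parallel to a vector with nonnegative
coordinates. Then the potential of the cell $(Q,K)$ satisfies $u_x\le0$
and $u_y\le0$.
\end{lemma}
\begin{proof}
Any two $H^1$ fields $X,Z$ tangent to $\partial Q$ satisfy
\[
 \int_Q\nabla X:\nabla Z=\int_Q(\dv X\,\dv Z+\curl X\,\curl Z).
\]
Indeed, the integrands differ by two Jacobians. These integrate to the
boundary integral of $\det(\partial_sZ,X)$, which vanishes on a straight
side. This calculation extends by approximation, since the corners have
zero capacity.

Take $X=\nabla u$ and $Z=((u_x)_+,(u_y)_+)$. On a side with direction
$d\ge0$ we have $X=\lambda d$, and so $Z=\lambda_+d$ is also tangent.
Therefore
\[
 \int_Q|\nabla Z|^2=\int_Q(m^2u-\mathbf1_K)\dv Z
   =-m^2\int_Q|Z|^2-\int_{\rm base}(u_y)_+ .
\]
This forces $Z=0$.
\end{proof}

\subsection{An energy estimate for rearrangements}
A rearrangement that is compatible with taking neighborhoods lowers the
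Dirichlet integral; see \cite{BS,BGGK}. We prove a version that allows
only some directions. For $E\subset\Omega$ write
$E_r=\{z\in\Omega:\operatorname{dist}(z,E)<r\}$.

\begin{lemma}\label{lem:energy}
Let $\Omega,\Omega'$ be open convex sets. Let $C$ be the plane or the
closed first quadrant, and $\Pi$ the projection onto $C$. Let $\mathcal E$
be a family of bounded open subsets of $\Omega$, closed under bounded
unions and under $E\mapsto E_r$. Suppose that $E\mapsto E^*\subset\Omega'$
preserves area and inclusion on $\mathcal E$, and that
\begin{equation}\label{eq:smooth}
 (E^*+v)\cap\Omega'\subset(E_r)^*\qquad(v\in C,\ |v|<r).
\end{equation}
For a Lipschitz function $u\ge0$ with bounded support and superlevel sets
in $\mathcal E$, put $u^*(z)=\sup\{t>0:z\in\{u>t\}^*\}$, with
$\sup\emptyset=0$. Then $u^*$ and $u$ are equimeasurable. If $C=\R^2$, then
$u^*$ is Lipschitz. Whenever $u^*$ is Lipschitz,
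\[
 \int_{\Omega'}|\Pi(-\nabla u^*)|^2\le\int_\Omega|\nabla u|^2 .
\]
\end{lemma}
\begin{proof}
The set $\{u^*>t\}$ is the increasing union of the sets $\{u>s\}^*$,
$s>t$. This gives equimeasurability. If $u$ has Lipschitz constant $k$,
then $\{u>t\}_r\subset\{u>t-kr\}$. For $C=\R^2$, \eqref{eq:smooth} shows
that $u^*$ has the same Lipschitz constant.

Put $u_\varepsilon(z)=\sup_{z'\in\Omega}
\bigl(u(z')-|z-z'|^2/(2\varepsilon)\bigr)$. The set
$\{u_\varepsilon>t\}$ is the union over $r>0$ of
$\{u>t+r^2/(2\varepsilon)\}_r$. Hence \eqref{eq:smooth} gives
\[
 (u_\varepsilon)^*(z)\ge u^*(z-v)-|v|^2/(2\varepsilon)
 \qquad(v\in C,\ z-v\in\Omega').
\]
At a point of differentiability take $v=\varepsilon\Pi(-\nabla u^*(z))$.
The nonnegative quotient $((u_\varepsilon)^*-u^*)/\varepsilon$ then has
lower limit at least $|\Pi(-\nabla u^*)|^2/2$. Its integral equals that of
$(u_\varepsilon-u)/\varepsilon$. The latter quotient lies between $0$ and
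$k^2/2$, has uniformly bounded support, and tends to $|\nabla u|^2/2$
almost everywhere. Fatou's lemma completes the proof.
\end{proof}

\subsection{The three steps of the comparison}
\begin{proof}[Proof of Proposition~\ref{prop:cell}]
Let the open cone $S$ of $Q$ lie between $e=(\tau,1)$ and
$(\tau+\kappa,1)$, where $\tau\ge0$ and $\kappa>0$. Put $\xi=x-\tau y$, and
place the lowest point of $\overline Q$ at height zero. In the coordinate
$\xi$, the horizontal sections $J(y)$ of $Q$ are intervals that increase
with $y>0$. Their length $\ell(y)$ is concave and piecewise linear, with
$\ell'\ge\kappa$.

\paragraph{Moving the horizontal sections to one side.}
Set
\[
 Q_1=\{y>0,\ 0<\xi<\ell(y)\},\qquad K_1=Q_1\cap\{y<h\}.
\]
This is a cell with the same cone, and Lemma~\ref{lem:monotone} applies to
it. For a bounded open set $E\subset Q$ with sections $E(y)$, put
$E^*=\{0<\xi<|E(y)|\}$. This map preserves area and inclusion.

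To check \eqref{eq:smooth} for the first quadrant, let $v_1,v_2\ge0$ and
$|v|<r$. Put $\delta=v_1-\tau v_2$ and suppose $E(y)\ne\emptyset$. The
section of $E_r$ at height $y+v_2$ contains
\[
 J(y+v_2)\cap\bigl(E(y)+[-v_1-\tau v_2,\delta]\bigr).
\]
If $\delta\ge0$, it contains the $\delta$-neighborhood of $E(y)$ in the
interval $J(y+v_2)$. If $\delta<0$, it contains the translate
$E(y)+\delta$ apart from a set of length at most $|\delta|$. In both cases
its length is at least $\min\{\ell(y+v_2),|E(y)|+\delta\}$. This proves
\eqref{eq:smooth}.

Let $u\ge0$ be Lipschitz with bounded support. Then $u^*$ is its decreasing
rearrangement on each section. It is Lipschitz, because the endpoints of
$J(y)$ are Lipschitz in $y$ and rearrangement contracts the uniform norm.
Also $\int_{K_1}u^*=\int_Ku$. Let $u_1$ be the potential of $(Q_1,K_1)$.
Since $-\nabla u_1$ lies in the first quadrant,
\[
 2\nabla u_1\cdot\nabla u^*\le|\nabla u_1|^2+|\Pi(-\nabla u^*)|^2 .
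\]
The weak equation for $u_1$ and Lemma~\ref{lem:energy} now give
\[
 2\int_Ku=2\int_{Q_1}(\nabla u_1\cdot\nabla u^*+m^2u_1u^*)
 \le Y_m(Q_1,K_1)+\int_Q(|\nabla u|^2+m^2u^2).
\]
By density, $Y_m(Q,K)\le Y_m(Q_1,K_1)$.

\paragraph{Translating the level lines into the cone.}
Order the plane by comparing both coordinates $x,y$. The set $Q_1$ is
closed under the coordinatewise minimum $z\wedge z'$. Let $\mathcal E$
consist of the bounded open sets $E\subset Q_1$ that contain every point of
$Q_1$ lying below one of their points in this order. If $z\le z''$ and
$z'\in E$, then $|z-z\wedge z'|\le|z''-z'|$. Thus $\mathcal E$ is closed
under $E\mapsto E_r$.

For nonempty $E\in\mathcal E$ put
$\widehat E=\{z\in\R^2:z\le z'\text{ for some }z'\in E\}$, so that
$\widehat E\cap Q_1=E$. Let
\[
 S^c=S+ce=\{0<\xi<\kappa(y-c)\}.
\]
As $c$ increases, $|\widehat E\cap S^c|$ decreases continuously from
infinity to zero, strictly while it is positive. Choose $c=c(E)$ so that
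this area is $|E|$, and define
\[
 E^*=(\widehat E-ce)\cap S .
\]
The required properties of this map follow from the inclusion
\begin{equation}\label{eq:key}
 S^{c}\setminus Q_1\subset\widehat E\qquad(c=c(E)).
\end{equation}
If $c\ge0$, the left side is empty, since $\ell(y)\ge\kappa y$. If $c<0$,
the points of $S^c$ near its vertex lie in $\widehat E\setminus Q_1$.
Equality of the areas then gives a point $z'\in E\setminus S^c$. It
satisfies $\kappa(y'-c)\le\xi'<\ell(y')$. The function
$\ell(y)-\kappa(y-c)$ is nondecreasing for $y>0$. Hence every
$z\in S^c\setminus Q_1$ has $y<y'$ and $\xi<\kappa(y'-c)\le\xi'$. Thus
$z\le z'$, which proves \eqref{eq:key}.

Suppose $E\subset E'$ and $c=c(E)$. By \eqref{eq:key}, the set
$(\widehat{E'}\setminus\widehat E)\cap S^c$ lies in $E'\setminus E$. So
$|\widehat{E'}\cap S^c|\le|E'|$ and $c(E')\le c$. Since $e\ge0$, it
follows that $E^*\subset(E')^*$.

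Next let $z\in\widehat E\cap S^c$ and $z+v\in S^c$, with $|v|<r$. If
$z+v\notin Q_1$, then $z+v\in\widehat E$ by \eqref{eq:key}. Otherwise choose
$z'\in E$ with $z\le z'$. The point $(z+v)\wedge z'$ belongs to $E$ and is
within distance $|v|$ of $z+v$. In both cases $z+v\in\widehat{E_r}$.
Together with $c(E_r)\le c$, this proves \eqref{eq:smooth} for $C=\R^2$.

Finally, \eqref{eq:key} gives $\widehat{K_1}\cap S^c=S^c\cap\{y<h\}$ for
$c=c(K_1)$. Hence $T=K_1^*$ is a triangle with horizontal base. Since
$(E\cap K_1)^*\subset E^*\cap T$, we have $|E\cap K_1|\le|E^*\cap T|$.
By Lemma~\ref{lem:monotone}, the function $u=(u_1-\eta)_+$ has its
superlevel sets in $\mathcal E$ for every $\eta>0$. Integration over the
levels gives $\int_{K_1}u\le\int_Tu^*$. Apply Lemma~\ref{lem:energy} and
let $\eta\to0$. We obtain $Y_m(Q_1,K_1)\le Y_m(S,T)$.

\paragraph{Turning the base.}
Keep $S$ and the area of $T$ fixed, and turn the normal of the base until
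it is parallel to $e$. At each stage Lemma~\ref{lem:monotone} applies in
the coordinates adapted to the current base. The potential $u$ is therefore
nonincreasing in $x$ along the base. The normal velocity of the base is
also decreasing in $x$, and it has mean zero. The integral of their
product is nonnegative. By \eqref{eq:Y},
\[
 Y_m(S,T')\ge Y_m(S,T)+2\int u\,(\mathbf1_{T'}-\mathbf1_T).
\]
Along this motion, the continuous function $Y_m$ thus has nonnegative
lower right derivative. It is nondecreasing, and its final value is
$y_m(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take the cells of Lemma~\ref{lem:partition}. If $n_i$ is interior to the
cone of $Q_i$, split that cell parallel to $n_i$ by Lemma~\ref{lem:split}.
This gives at most $2n$ one-sided cells, independently of $m$.
Now use \eqref{eq:cut} and Proposition~\ref{prop:cell}. The potential of
$R_n$ is even in each axis of symmetry. Its restriction to each of the $2n$
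sectors between these axes is the potential of $T_{\pi/n}$, which gives
the last assertion.

Suppose every $\alpha_k$ equals $\pi/n$. Then $N=2n$, so $P$ has $n$ sides
and each $n_i$ bisects a cone of opening $2\pi/n$. Thus $P$ is equiangular.
The common ray of two adjacent cones bisects the two normals, so all $t_i$
are equal. Consequently $Q_i\cap P$ lies in the isosceles triangle bounded
by side $i$ and the two adjacent angle bisectors. This triangle has apex
angle $2\pi/n$ and area at least $\pi/n$. Every side of $P$ is therefore at
least as long as a side of $R_n$. Hence $P$ is the Minkowski sum of a copy
of $R_n$ and a compact convex set. The areas agree, so this set is a point.
\end{proof}

Applying Lemma~\ref{lem:split} and Proposition~\ref{prop:cell} to the cell
$(S_{\alpha+\beta},T_{\alpha+\beta})$ gives a further inequality:
\begin{equation}\label{eq:subadd}
 y_m(\alpha+\beta)\le y_m(\alpha)+y_m(\beta)\qquad(\alpha+\beta<\pi/2).
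\end{equation}

\part{The two profiles}\label{part:profiles}
\section{Convexity of the logarithmic deficit}\label{sec:log}
Let $\gamma_E$ be Euler's constant and put $c_m=\log(2/m)-\gamma_E$. For
$0<x<1/2$ define
\[
 g(x)=\frac{x^2}{3(1-x^2)}+\frac18\log(1-4x^2)
       +\frac{x^2(1+3x)}{6(1+x)(1+2x)},\qquad
 D_0(\alpha)=-\alpha\sum_{j\ge1}g\Bigl(\frac\alpha{j\pi}\Bigr).
\]

\begin{proposition}\label{prop:log}
As $m\to0$,
$y_m(\alpha)=\alpha c_m/4+\alpha/16-D_0(\alpha)+o(1)$.
Moreover $D_0(0+)=0$ and $D_0''>0$ on $(0,\pi/2)$.
\end{proposition}
\begin{proof}
Put $p=-(h-y)_+^2/2$. Let $\mu$ be the measure on the hypotenuse with
density $\rho(r)=\sin\alpha\cos\alpha\,(R-r)_+$. Its mass is $\alpha/2$.
Green's formula gives
\[
 \int_{T_\alpha}v=\int_{S_\alpha}\nabla p\cdot\nabla v+\int v\,d\mu .
\]
Write the test function in \eqref{eq:Y} as $p+v$, and let $\mathcal R_m$ be
the Neumann resolvent. Then
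\[
 y_m=\int|\nabla p|^2+2\int p\,d\mu-m^2\int p^2
       +\langle\mu-m^2p,\mathcal R_m(\mu-m^2p)\rangle .
\]
The first two terms equal $h^4\tan\alpha\,(1/12-1/4)=-\alpha^2\cot\alpha/6$.
Separation of variables gives
\[
 \langle\mu,\mathcal R_m\mu\rangle=\frac1\alpha\sum_{j\in\mathbb Z}
 \iint\rho(r)\rho(r')I_{\nu_j}(mr_<)K_{\nu_j}(mr_>)\,dr\,dr' ,
\]
where $r_<,r_>$ are the smaller and larger of $r,r'$. For $j=0$ the Bessel
product is $c_m-\log r_>+o(1)$. For $j\ne0$ it increases to
$(r_</r_>)^{\nu_j}/(2\nu_j)$ as $m\downarrow0$. Integration yields
\[
 \langle\mu,\mathcal R_m\mu\rangle
 =\frac\alpha4\Bigl(c_m-\log R+\frac{11}{12}\Bigr)
  +\frac\alpha6\sum_{j\ge1}\frac{\nu_j+3}{\nu_j(\nu_j+1)(\nu_j+2)}+o(1).
\]
The terms containing $m^2p$ tend to zero by Cauchy--Schwarz and
$\|\mathcal R_m\|\le m^{-2}$. The expansion now follows from
\[
 \alpha\cot\alpha=1-2\sum_{j\ge1}\frac1{\nu_j^2-1},\qquad
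 R^{-2}=\frac{\sin2\alpha}{2\alpha}
       =\prod_{j\ge1}\Bigl(1-\frac4{\nu_j^2}\Bigr).
\]

Expanding the three terms of $g$ gives
\[
 -g(x)=\sum_{k\ge4,\ k\ \rm even}(a_kx^k-b_kx^{k+1}),\qquad
 a_k=\frac{2^k}{24}+\frac{2^k}{4k}-\frac23,\quad
 b_k=\frac{2^k}{12}-\frac13 .
\]
With $x=\alpha/(j\pi)<1/2$, the $k$th pair contributes
$(k+1)x^k[ka_k-(k+2)b_kx]/\alpha$ to $D_0''$. The bracket exceeds
$ka_k-(k+2)b_k/2=2^k/6-k/2+1/3$, which is positive.
\end{proof}

\section{An exact formula for the Coulomb deficit}\label{sec:formula}
Since $\int_0^\infty K_0(mr)\,dm=\pi/(2r)$, formula \eqref{eq:plane} gives
$I(P)=4\int_0^\infty Y_m(\R^2,P)\,dm$. Define $D$ by
\begin{equation}\label{eq:D}
 4\int_0^\infty y_m(\alpha)\,dm=\frac83\bigl(\alpha-D(\alpha)\bigr).
\end{equation}
The unit disk has energy $16\pi/3$, so $D$ measures the deficit from a disk
sector. Put
\begin{gather*}
 q=\alpha\cot\alpha,\qquad \sigma=\sin^2\alpha,\qquad
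 \lambda=\artanh(\sin\alpha),\\
 A(u)=\frac{\sinh^2u}{\cosh u},\qquad H(u)=A(u)\log\coth\frac u2 .
\end{gather*}

\begin{proposition}\label{prop:formula}
For $0<\alpha<\pi/2$ we have $D=\sqrt{\alpha\tan\alpha}\,(F-\Delta)$, where
\begin{align*}
 \Delta(\alpha)&=\tfrac12(1+\lambda^2\cot^2\alpha)-\sqrt q,\\
 F(\alpha)&=\int_0^\infty H(U)\sinh U
   \left(1+\frac1{\cosh^2U-\sigma}\right)\frac{2\,dU}{e^{2\pi U/\alpha}-1}.
\end{align*}
\end{proposition}
\begin{proof}
\emph{Summing the angular orders.} Put
$b_j(s)=\int_{T_\alpha}J_{\nu_j}(sr)\cos(\nu_j\varphi)$. The Hankel
expansion on the sector gives
\[
 y_m=\frac1\alpha\sum_{j\in\mathbb Z}\int_0^\infty
       \frac{b_j(s)^2\,s\,ds}{s^2+m^2},\qquad
 4\int_0^\infty y_m\,dm=\frac{2\pi}\alpha\sum_{j\in\mathbb Z}
       \int_0^\infty b_j(s)^2\,ds .
\]
The function $p=s^{-2}(1-\cos s(h-y))$ solves $p''+s^2p=1$ and vanishes to
second order on the base. Green's formula with $p$ therefore leaves only
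the hypotenuse. With $c=\cos\alpha$, it gives
\[
 b_j(s)=(-1)^j\frac{c\sin\alpha}{s^2}f_{\nu_j}(sR),\qquad
 f_\nu(t)=\int_0^t\frac{\sin c(t-r)}c\,J_\nu(r)\,dr .
\]
Parametrize the right half-plane by $\sinh\zeta$, where $\zeta=U+iV$,
$U>0$ and $|V|<\pi/2$. At this point the Laplace transform of $f_\nu$ is
$e^{-\nu\zeta}/[\cosh\zeta\,(\sinh^2\zeta+c^2)]$. Insert
$t^{-4}=\frac83\int_0^\infty a^3e^{-2at}\,da$ and apply Plancherel's theorem
on each vertical line. The Jacobian cancels $|\cosh\zeta|^2$, and we find
\[
 \int_0^\infty\frac{f_\nu(t)^2}{t^4}\,dt=\frac4{3\pi}
 \iint\frac{\sinh^3U\cos^3V\,e^{-2\nu U}}{|\sinh^2\zeta+c^2|^2}\,dV\,dU .
\]
The denominator is the product of the two numbers
$\sinh^2U+\cos^2(V\pm\alpha)$, so it is symmetric in $V$ and $\alpha$. It
equals $|w+\cos^2V|^2$, where $w=\sinh^2(U+i\alpha)$. Hence
\[
 \int_{-\pi/2}^{\pi/2}\frac{\cos^3V\,dV}{|w+\cos^2V|^2}
 =\frac1{\im w}\im\int_{-\pi/2}^{\pi/2}\frac{w\cos V\,dV}{w+\cos^2V}
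 =\frac{2\im H(U+i\alpha)}{\sinh U\cosh U\sin2\alpha}.
\]
All terms are positive, and $\sum_je^{-2\nu_jU}=\coth(\pi U/\alpha)$.
Collecting the constants in \eqref{eq:D} gives
\begin{equation}\label{eq:top}
 \alpha-D(\alpha)=R\,\im\int_0^\infty
     A(U)H(U+i\alpha)\coth\frac{\pi U}\alpha\,dU .
\end{equation}

\emph{Moving the line of integration.} The function
$\Xi(u)=A(u-i\alpha)H(u)\coth(\pi u/\alpha)$ is holomorphic for
$\operatorname{Re}u>0$, $0<\im u<\alpha$. It is continuous up to the
boundary, because $H$ and $A$ cancel the poles at $0$ and $i\alpha$. The
integral in \eqref{eq:top} is its integral along the upper edge. Apply
Cauchy's theorem on the rectangle $0\le\operatorname{Re}u\le X$.

On the left edge put $u=it$ and $a(t)=\sin^2t/\cos t$. Then
\[
 \im(\Xi\,du)=-\frac\pi2\,a(t)a(\alpha-t)\cot\frac{\pi t}\alpha\,dt .
\]
This is odd about $t=\alpha/2$ and contributes zero. On the right edge
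$\Xi=e^{u-i\alpha}/2+O(e^{-X})$, which contributes
$\sin\alpha\cosh X+o(1)$. On the lower edge use
\[
 \im A(U-i\alpha)=-\sin\alpha\sinh U
      \left(1+\frac1{\cosh^2U-\sigma}\right).
\]
Separate $\coth(\pi U/\alpha)$ into $1$ and $2/(e^{2\pi U/\alpha}-1)$, and
let $X\to\infty$. In the variable $x=1/\cosh U$ we have
$H=(1-x^2)x^{-1}\artanh x$. Since $R\sin\alpha=\sqrt{\alpha\tan\alpha}$,
\[
 \frac{\alpha-D}{\sqrt{\alpha\tan\alpha}}
 =1+\int_0^1\frac{1-H}{x^2}\,dx-\int_0^1\frac{H\,dx}{1-\sigma x^2}-F .
\]
Put $m_k=\int_0^1x^{2k-1}\artanh x\,dx$. Then $m_0=\pi^2/8$, and
$m_k=(2k)^{-1}\sum_{l=1}^k(2l-1)^{-1}$ for $k\ge1$. Squaring the series of
$\artanh$ gives $\sum_{k\ge1}m_k\sigma^k=\lambda^2/2$. The first integral
is $\pi^2/8-1/2=m_0-m_1$, and the second is
$\sum_{k\ge0}(m_k-m_{k+1})\sigma^k$. The right side is therefore
$(1+\lambda^2\cot^2\alpha)/2-F$. Finally,
$\alpha=\sqrt{\alpha\tan\alpha}\,\sqrt q$.
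\end{proof}

\section{A supporting line for the Coulomb deficit}\label{sec:support}
\begin{proposition}\label{prop:support}
Let $0<b\le\pi/5$. Then $D(b)<bD'(b)$, and
\[
 D(\alpha)>D(b)+D'(b)(\alpha-b)\qquad(0<\alpha<\pi/2,\ \alpha\ne b).
\]
\end{proposition}

Write $\nu=\pi/\alpha$ and $\vartheta=\alpha\,d/d\alpha$. We use the
operator
\[
 \M f=\alpha(\alpha f)''=(\vartheta^2+\vartheta)f=\nu^2\,\frac{d^2f}{d\nu^2}.
\]
For $\alpha\le\pi/3$ we have
$\M\sigma=2\alpha(\sin2\alpha+\alpha\cos2\alpha)>0$. Thus
$(\cosh^2U-\sigma)^{-1}$ is log-convex in $\nu$ for $\nu\ge3$. The last
factor in the integrand of $F$ is $2\sum_{j\ge1}e^{-2j\nu U}$. Sums,
products and integrals preserve log-convexity, so
\begin{equation}\label{eq:logconvex}
 \log F\text{ is a convex function of }\nu\ge3 .
\end{equation}

\subsection{Convexity up to the angle of the square}
\begin{lemma}\label{lem:convex}
On $(0,\pi/4]$ the function $D$ is positive and strictly convex, and
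$D(0+)=0$.
\end{lemma}
\begin{proof}
We show that $\M F>\M\Delta$ on this interval.

\emph{The integral term.} Both $\alpha$-dependent factors in the integrand
of $F$ are decreasing and convex in $\nu$. We obtain a lower bound for
$\M F$ by letting both derivatives fall on the exponential series. Retain
$j=1,2$ in that series. Then use
\[
 \frac{\sinh^3U}{\cosh U}\ge U^3,\qquad
 \log\coth\frac U2\ge2e^{-U}+\frac23e^{-3U},\qquad
 1+\frac1{\cosh^2U-\sigma}\ge2-U^2,
\]
in this order. The first is Lazarevi\'c's inequality, and the third follows
from $\tanh U\le U$. We have
$\int_0^\infty U^5(2-U^2)e^{-tU}\,dU=240t^{-6}(1-21/t^2)$. Therefore
\begin{equation}\label{eq:MF}
 \frac{\M F}{\alpha^4}\ge\frac{3840}{\pi^4}\sum_{j=1,2}\ \sum_{l=1,3}
 \frac{j^2}l\left(\frac\nu{2j\nu+l}\right)^6
 \left(1-\frac{21}{(2j\nu+l)^2}\right)>.279 .
\end{equation}
Each term increases with $\nu\ge4$, so the last bound is a single
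substitution at $\nu=4$.

\emph{The explicit term.} Put $\epsilon=1-\sqrt q$, and let
$V=\tan\alpha/\alpha-\lambda^2/\alpha^2$. Then
\[
 \Delta=\tfrac12\epsilon^2-\tfrac12q^2V .
\]
The Taylor coefficients of $1-q$ are nonnegative, and hence so are those of
$\epsilon$. Thus $\alpha^{-4}\M(\epsilon^2/2)$ increases. At $\alpha=\pi/4$
we have $q=\pi/4$, $q'=1-\pi/2$ and $q''=\pi-4$. These values give
$\epsilon<.11378$, $\vartheta\epsilon<.25293$ and $\M\epsilon<.87679$.
Consequently
\begin{equation}\label{eq:Meps}
 \M(\epsilon^2/2)=(\vartheta\epsilon)^2+\epsilon\M\epsilon<.431\,\alpha^4
 \qquad(0<\alpha\le\pi/4).
\end{equation}

The function $V$ is the variance of $\sec(\alpha t)$ for $t$ uniform on
$[0,1]$. Positive powers of $t$ have nonnegative covariances, so the Taylor
coefficients of $V$ are nonnegative. With $x=\alpha^2<.617$,
\[
 V=\frac{x^2}{45}+\frac{x^3}{63}+\frac{8x^4}{945}+\cdots,\qquad
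 q^2=\frac{\alpha^2}{\sin^2\alpha}-\alpha^2=1-\frac{2x}3+\frac{x^2}{15}+\cdots .
\]
The omitted coefficients of $q^2$ are also nonnegative. Since
$\M x^k=2k(2k+1)x^k$ and $x<5/7$, we have $\M(x^kq^2)\ge0$ for $k\ge2$. We
may therefore truncate first $V$ and then $q^2$ as displayed. Dropping the
positive term of highest degree gives
\[
 \frac{\M(q^2V)}{\alpha^4}\ge
 \frac49+\frac{2x}{45}-\frac{8x^2}{175}-\frac{286x^3}{567}
 \ge\frac49-\frac{286}{567}(.617)^3>.325 .
\]
With \eqref{eq:Meps} this yields $\M\Delta<.269\,\alpha^4$.

By \eqref{eq:MF}, the function $\alpha(F-\Delta)$ has positive second
derivative. It is $o(\alpha)$ at zero, so it is positive and increasing.
The factor $\sqrt{\tan\alpha/\alpha}$ is increasing and convex, because its
logarithm has nonnegative Taylor coefficients by the sine and cosine
products. The product of these two functions is $D$.
\end{proof}

\subsection{Wide sectors}
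By \eqref{eq:subadd}, $D(\alpha+\beta)\ge D(\alpha)+D(\beta)$.
Lemma~\ref{lem:convex} therefore shows that $D$ is increasing on all of
$(0,\pi/2)$. It will suffice to bound $D$ from below at four points.

\paragraph{Three regular polygons.}
Theorem~\ref{thm:reduction} and scaling give
\begin{equation}\label{eq:regular}
 D(\pi/n)=\frac\pi n\left(1-\frac{3\sqrt\pi\,I(R_n)}{16|R_n|^{3/2}}\right).
\end{equation}
For the square of side one, direct integration gives
$I=4\log(1+\sqrt2)-\frac43(\sqrt2-1)$.

For odd $n$ take circumradius one and $\alpha=\pi/n$. The Laplacian of
$|z|$ is $|z|^{-1}$. Thus $-I(R_n)$ is the double boundary integral of
$|z-z'|$ times the scalar product of the two normals. Fix a vertex. Let
$W(\psi)$ be the integral of the distance from this vertex along the side
whose midpoint is at central angle $\psi$ from it. For two sides whose
normals make the angle $\omega$, apply Euler's relation for dilations about
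the intersection of their lines. The double integral of $|z-z'|$ over the
two sides equals
\[
 \tfrac23\Bigl[\bigl(\cos\alpha\tan\tfrac\omega2+\sin\alpha\bigr)W(\omega+\alpha)
   -\bigl(\cos\alpha\tan\tfrac\omega2-\sin\alpha\bigr)W(\omega-\alpha)\Bigr].
\]
This also holds for $\omega=0$. Collecting the coefficient of each $W$ gives
\[
 I(R_n)=-\frac{2n}3\sin2\alpha\sum_{j=0}^{n-1}
       \frac{W((2j+1)\alpha)}{\cos((2j+1)\alpha)+\cos\alpha}.
\]
The integrals $W$ are elementary. With $c=\cos(\pi/5)$ we obtain
\[
 I(R_3)=\frac{9\sqrt3}4\log3,\qquad
 I(R_5)=\frac{10}3\sin\frac{2\pi}5
 \left[\frac{(1+c)^2}{1-c}\log\cot\frac\pi5-\frac54\log5\right].
\]
Substitution in \eqref{eq:regular} and Proposition~\ref{prop:formula} gives
\begin{equation}\label{eq:values}
\begin{gathered}
 D(\pi/3)>.0408,\qquad D(\pi/4)>.0093,\qquad D(\pi/5)<.0032,\\
 .012727<F(\pi/4)<.012728,\qquad .005410<F(\pi/5)<.005411 .
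\end{gathered}
\end{equation}
In particular $r_0=F(\pi/4)/F(\pi/5)$ lies between $2.352$ and $2.353$.

\begin{proof}[Proof of Proposition~\ref{prop:support}]
Lemma~\ref{lem:convex} gives $D(b)<bD'(b)$ and the supporting inequality
for $\alpha\le\pi/4$. It also shows that, to the right of $\pi/5$, the
tangent at $b$ does not exceed the tangent at $\pi/5$. It remains to place
the latter tangent below $D$ on $[\pi/4,\pi/2)$.

Apply \eqref{eq:logconvex} to the secant between $\nu=4$ and $\nu=5$. This
gives
\begin{equation}\label{eq:extra}
 F'(\pi/5)\le\frac{25}\pi F(\pi/5)\log r_0<.03685,\qquad
 F(\pi/\nu)\ge F(\pi/4)\,r_0^{\,4-\nu}\quad(3\le\nu\le4).
\end{equation}
Put $k=\sqrt{\alpha\tan\alpha}$. At $\pi/5$ the explicit formulas give
\[
 k<.6757,\qquad k'/k<1.8473,\qquad F-\Delta<.004713,\qquad\Delta'>.00544 .
\]
Hence $D'(\pi/5)<.0272$. For $\alpha\ge\pi/5$ the tangent is thus bounded
above by
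\[
 t(\alpha)=.0032+.0272\,(\alpha-\pi/5).
\]
The second inequality in \eqref{eq:extra} supplies the two intermediate
points:
\[
\begin{array}{c|ccc|c}
 \alpha&F>&\Delta<&k>&D>\\\hline
 4\pi/15&.01575&.00310&.9645&.0121\\
 3\pi/10&.02250&.00606&1.1389&.0186
\end{array}
\]
On each interval below, $D$ is at least its left endpoint value and $t$ is
at most its right endpoint value:
\[
\begin{array}{c|cccc}
 &[\pi/4,4\pi/15]&[4\pi/15,3\pi/10]&[3\pi/10,\pi/3]&[\pi/3,\pi/2)\\\hline
 D>&.0093&.0121&.0186&.0408\\
 t<&.0089&.0118&.0146&.0289
\end{array}
\]
Thus $D>t$ throughout $[\pi/4,\pi/2)$.
\end{proof}

\section{Summing the sector estimates}\label{sec:sum}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize the area to $\pi$, put $b=\pi/n$, and take the angles of
Theorem~\ref{thm:reduction}. Integrating its inequality in $m$ and using
\eqref{eq:D} gives the first bound below. For the second, let $m\to0$. By
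\eqref{eq:plane}, $2\pi Y_m(\R^2,P)=\pi^2c_m+L(P)+o(1)$, and the divergent
term cancels against Proposition~\ref{prop:log}. We obtain
\[
 I(P)\le\frac{16\pi}3-\frac83\sum_{k=1}^ND(\alpha_k),\qquad
 L(P)\le\frac{\pi^2}4-2\pi\sum_{k=1}^ND_0(\alpha_k).
\]
For $R_n$ both are equalities, with $2n$ angles equal to $b$.

Let $E=D_0$ with $n\ge3$, or $E=D$ with $n\ge5$. By
Propositions~\ref{prop:log} and~\ref{prop:support}, the tangent at $b$
supports $E$ strictly, and $E(b)-bE'(b)<0$. Since $\sum_k\alpha_k=2nb$ and
$N\le2n$,
\[
 \sum_{k=1}^NE(\alpha_k)\ge N\bigl(E(b)-bE'(b)\bigr)+2nb\,E'(b)\ge2nE(b).
\]
Equality forces every $\alpha_k$ to equal $b$. The polygon is then regular
by Theorem~\ref{thm:reduction}.

The remaining cases are $n=3,4$ for $I$. They are contained in the theorem
of \cite{BCT} recalled in the introduction. The comparison of the
equilateral triangle with the square follows from their energies computed
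above.
\end{proof}

\appendix
\section{Numerical assertions and margins}\label{app}
Theorem~\ref{thm:reduction} and the logarithmic inequality use no numerical
estimates. For the Coulomb energy, each numerical assertion is a
substitution in a displayed elementary expression.

\begin{center}\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.17\linewidth}
 >{\raggedright\arraybackslash}p{.29\linewidth}
 >{\raggedright\arraybackslash}p{.29\linewidth}
 >{\raggedright\arraybackslash}p{.15\linewidth}@{}}
\toprule
Range & Assertion & Source & Margin\\\midrule
$0<\alpha\le\pi/4$ & $\M F>.279\alpha^4$ and $\M\Delta<.269\alpha^4$ &
 Four terms in \eqref{eq:MF}; \eqref{eq:Meps} and one cubic polynomial &
 $.01\alpha^4$\\\addlinespace
$\alpha=\pi/5$ & $D<.0032$ and $D'<.0272$ &
 The square, the pentagon and \eqref{eq:logconvex} &
 Defines $t$\\\addlinespace
$\pi/4\le\alpha\le\pi/3$ & $D>t$ on three intervals &
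 \eqref{eq:values}, \eqref{eq:extra} and monotonicity &
 $.0004$, $.0003$, $.004$\\\addlinespace
$\pi/3\le\alpha<\pi/2$ & $D>.0408$ and $t<.0289$ &
 The triangle and monotonicity & $.0119$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
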